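\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lsm}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal a-priori bounds for KdV]{Optimal a-priori bounds in data size and time for the KdV equation}
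\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35B45, 37K10}

\begin{abstract}
For every $s\ge-1$ we determine how the best constant in the a-priori $H^s(\R)$ bound for the Korteweg--de Vries equation depends on the size $M$ of the data and the length $T$ of the time interval. For $-1\le s\le-\frac34$ it is comparable to $1+\min\{MT^{1+s},M^{|s|/(2+s)}\}$. The law changes at $s=-\frac34$, $0$ and $\frac32$. In the homogeneous spaces $\dot H^s$, the sharp lower threshold for a local in time bound is $s=-\frac34$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns real solutions of the Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
\partial_tu+\partial_x^3u+\partial_x(u^2)=0,\qquad u(0)=u_0\in H^s(\R).
\end{equation}
If $u$ is a solution, so is $\lambda^2u(\lambda^3t,\lambda x)$, and this multiplies the $\dot H^s$ norm by $\lambda^{s+\frac32}$. For $s>-\frac34$, Kenig, Ponce and Vega \cite{KPV} solved \eqref{kdv} locally in time, and Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} globally. Below $-\frac34$ the flow is not uniformly continuous \cite{CCT}. Nevertheless, Liu \cite{Liu} proved that for $s\ge-\frac45$ and every $M$ there are $T$ and $C$ such that
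\begin{equation}\label{apriori}
\sup_{0\le t\le T}\|u(t)\|_{H^s}\le C\|u_0\|_{H^s}\qquad\text{whenever }\|u_0\|_{H^s}\le M.
\end{equation}

The range of $s$ has since been extended to $s\ge-1$, with $T=\infty$. Buckmaster and Koch \cite{BK} treated $s=-1$, Killip, Vi\c{s}an and Zhang \cite{KVZ} treated $-1\le s<1$, and Koch and Tataru \cite{KT} treated all $s\ge-1$. Killip and Vi\c{s}an \cite{KV} then proved global well-posedness in $H^{-1}$. For $s<-1$ the problem is ill-posed by Molinet \cite{Mol}; see also Carles \cite{Carles}.

These works do not decide how $C$, $M$ and $T$ are related. They reduce large data to small data by scaling, or equivalently by taking a large spectral parameter. This gives $C\lsm1+M^2$ for $s=-1$ in \cite{BK}, and $C\lsm1+M^{2|s|}$ for $-1\le s<0$ in \cite[Theorem 2.4]{KVZ}. Polynomial bounds in the periodic case are due to Korotyaev \cite{Kor} and Molnar \cite{Molnar}. None of these estimates improves when $T$ is small.

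Let $C_s(M,T)$ be the smallest $C$ for which \eqref{apriori} holds for all Schwartz data. We compute this function. Implicit constants depend at most on $s$ unless we say otherwise.

\begin{theorem}[Optimal a-priori bound]\label{main}
Let $M>0$ and $0<T\le\infty$.
\begin{enumerate}[(a)]
\item If $-1\le s<\frac32$, then
\[
C_s(M,T)\approx1+\min\{M^{\gamma},\,\Gamma_s(M,T)\},
\]
where $\gamma=\frac{|s|}{2+s}$ for $s\le0$, $\gamma=\frac s2$ for $s\ge0$, and
\[
\Gamma_s(M,T)=\begin{cases}
MT^{1+s},&-1\le s\le-\frac34,\\[1mm]
(M^3T^{s+\frac32})^{\frac{|s|}{3+s}},&-\frac34\le s\le0,\\[1mm]
(M^3T^{s+\frac32})^{\frac{s}{3-2s}},&0\le s<\frac32.
\end{cases}
\]
\item If $s=\frac32$, there are $c_1,c_2>0$ such that
\[
1+M^{\frac34}e^{-c_2/(MT)^2}\lsm C_s(M,T)\lsm1+M^{\frac34}e^{-c_1/(MT)^2}.
\]
\item If $s>\frac32$, there are $c_1,c_2>0$ depending on $s$ such that $C_s(M,T)\approx1$ for $MT\le c_1$, and $C_s(M,T)\approx1+M^{\frac s2}$ for $MT\ge c_2$.
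\end{enumerate}
\end{theorem}

In (b) and (c) the upper and lower bounds match after $T$ is multiplied by a constant. The first half of (c) is the classical energy estimate. By the continuity of the flow in $H^{-1}$ \cite{KV}, the upper bounds hold for all data in $H^s$.

Let $\dot C_s(M,T)$ be defined in the same way, with $\dot H^s$ in place of $H^s$.

\begin{cor}[Homogeneous bound]\label{hom}
Let $0<M,T<\infty$. Then $\dot C_s(M,T)\approx1+\Gamma_s(M,T)$ for $-\frac34\le s<\frac32$, while $\dot C_s(M,T)=\infty$ for $-1\le s<-\frac34$.
\end{cor}

\begin{remark}
Fix $s\ne0$ and a large $C$, and let $M\to\infty$. The longest time $T$ allowed in \eqref{apriori} has the following order.
\[
\begin{array}{c|c|c|c}
-1<s\le-\frac34&-\frac34\le s<\frac32&s=\frac32&s>\frac32\\[1mm]\hline
\rule{0pt}{16pt}M^{-\frac1{1+s}}&M^{-\frac6{3+2s}}&M^{-1}(\log M)^{-\frac12}&M^{-1}
\end{array}
\]
The second entry is the one predicted by scaling. Below $H^{-\frac34}$ the true time is shorter, and for $s=-1$ no positive time is allowed.
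\end{remark}

Two mechanisms are responsible for the growth. For $s<0$, a wave packet of frequency $\lambda$ and width $\mu^{-1}$ leaves its support in time $\mu^{-1}\lambda^{-2}$, and a wave of frequency $\mu$ stays behind. This is the effect used in \cite{Mol}. For $s>0$, a wave of height $h$ breaks and produces oscillations of frequency $h^{\frac12}$, as in Lax and Levermore \cite{LL}. We have to show that nothing acts faster, and this has to be done for large data.

From now on we use $q=-u/3$, which solves
\begin{equation}\label{qeq}
q_t=-q'''+6qq',\qquad q(0)=q_0.
\end{equation}
Primes are $x$ derivatives, $\|\cdot\|_p$ is the $L^p(\R)$ norm, and all solutions are real and Schwartz. We measure $q$ by two functionals:
\begin{itemize}
\item for $\lambda>0$, a substitute for the squared $H^{-1}$ norm at frequency scale $\lambda$,
\[
K_\lambda(q)=\inf\big\{\lambda^{-2}\|f_0\|_2^2+\|f_1\|_1+\|g\|_2^2:\ q=f_0+f_1+g'\big\};
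\]
\item for $s>0$, the energy $E_s(q)=\|q\|_{\dot H^s}^2+\|q\|_{s+2}^{s+2}$.
\end{itemize}

The theorem rests on four propositions, none of which has a smallness assumption. The first propagates $K_\lambda$.

\begin{prop}\label{pK}
For every solution of \eqref{qeq}, all $\lambda>0$ and all $t$, we have $K_\lambda(q(t))\lsm K_\lambda(q_0)$.
\end{prop}

The second limits the speed at which low frequencies are fed.

\begin{prop}\label{plow}
If $0<\mu\le\lambda$ and $0\le t\le\mu^{-1}\lambda^{-2}$, then
\[
\|\hat q(t)-\hat q_0\|_{L^2(|\xi|\le2\mu)}\lsm\mu^{\frac12}K_\lambda(q_0)+\mu K_\lambda(q_0)^{\frac12}.
\]
\end{prop}

The third propagates $E_s$ over a background that has not yet broken. The height of the background plays no role.

\begin{prop}\label{pE}
Let $s,\mu,T>0$. Let $q$ and $V$ solve \eqref{qeq}, with $\|\partial_x^{k+1}V(t)\|_\infty\le\mu^k/T$ for $0\le t\le T$ and all integers $0\le k\le s+2$. Then $p=q-V$ satisfies
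\[
E_s(p(t))+\mu^{2s}\|p(t)\|_2^2\lsm E_s(p(0))+\mu^{2s}\|p(0)\|_2^2,\qquad0\le t\le T.
\]
In particular, taking $V=0$ and $\mu\to0$,
\begin{equation}\label{Es}
E_s(q(t))\lsm E_s(q_0)\qquad\text{for all }t\ge0.
\end{equation}
\end{prop}

The last supplies the examples.

\begin{prop}\label{pex}
\textnormal{(a)} Let $-1\le s<0$, $1\le\mu\le\lambda$ and $M\mu^{\frac12}\le\lambda^{2+s}$. There is a solution with $\|q_0\|_{\dot H^s}\le M$ and
\[
\sup_{0\le t\le\mu^{-1}\lambda^{-2}}\|q(t)\|_{H^s}\gtrsim M^2\mu^{s+\frac12}\lambda^{-2-2s}.
\]
\textnormal{(b)} Let $s>0$. There is $C_0=C_0(s)$, and for each $0<\ell\le\frac14$ there is $\varphi_\ell\in C_c^\infty$ with $\|\varphi_\ell\|_{H^{3/2}}\lsm|\log\ell|^{-\frac12}$, such that for $A\ge\ell^{-C_0}$ the solution with $q_0=A\varphi_\ell$ obeys
\[
\sup_{0\le t\le1/A}\|q(t)\|_{\dot H^s}\ge\ell^{C_0}A^{1+\frac s2}.
\]
\end{prop}

Section \ref{s2} collects facts about the Lax operator at a non-real spectral parameter. The four propositions are proved in Sections \ref{s3}, \ref{s4}, \ref{s5} and \ref{s6} respectively. We first deduce the results stated above from them.

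\begin{proof}[Proof of Theorem \ref{main}]
The case $s=0$ is conservation of the $L^2$ norm, and $C_s\ge1$ always. The claimed bounds increase with $M$, so for the upper bounds we may take $\|q_0\|_{H^s}=M$.

\smallskip\noindent\textbf{Case 1:} $-1\le s<0$. Put
\[
\lambda_\mu=(M\mu^{\frac12})^{\frac1{2+s}},\qquad\tilde\lambda_\mu=(\mu T)^{-\frac12}.
\]
The values of $M\mu^{s+\frac12}\lambda^{-2-2s}$ at $\lambda=\lambda_\mu$ and at $\lambda=\tilde\lambda_\mu$ are
\[
A_\mu=(\lambda_\mu/\mu)^{|s|}=(M\mu^{-s-\frac32})^\gamma,\qquad B_\mu=MT^{1+s}\mu^{2s+\frac32}.
\]
We have $\tilde\lambda_\mu>\lambda_\mu$ exactly when $\mu<\mu_*:=(M^2T^{2+s})^{-\frac1{3+s}}$. For finite $T$, $A_{\mu_*}=B_{\mu_*}=(M^3T^{s+\frac32})^{\frac{|s|}{3+s}}$. It follows that
\begin{equation}\label{minform}
\min\{M^\gamma,\Gamma_s\}=A_1\ \text{ if }\mu_*\le1,\qquad
\min\{M^\gamma,\Gamma_s\}=\max_{1\le\mu\le\mu_*}B_\mu\ \text{ if }\mu_*>1.
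\end{equation}
Proposition \ref{pex}(a) with $\lambda=\max\{\lambda_\mu,\tilde\lambda_\mu\}$ gives $C_s\gtrsim\min\{A_\mu,B_\mu\}$ for every $\mu\ge1$. (If this $\lambda$ is less than $\mu$, then $A_\mu<1$ and there is nothing to prove.) By \eqref{minform} this is the lower bound.

For the upper bound, the choice $f_0=\lambda^2(\lambda^2-\partial^2)^{-1}q_0$, $f_1=0$ shows that
\[
K_\lambda(q_0)\le k(\lambda):=\int\frac{|\hat q_0(\xi)|^2}{\lambda^2+\xi^2}\,d\xi.
\]
Since $\|q\|_{H^{-1}}\lsm K_1(q)^{\frac12}+K_1(q)$, Proposition \ref{pK} settles $s=-1$.

Let $s>-1$ and $c_\lambda^2=\lambda^{2+2s}k(\lambda)$. Then $\sum c_\lambda^2\lsm M^2$ along any geometric sequence in $[1,\infty)$ of ratio $2$ or $\sqrt2$. For dyadic $\mu\ge1$ let $P_\mu$ be the projection to $\mu\le\langle\xi\rangle<2\mu$. Proposition \ref{pK} and Bernstein's inequality give
\begin{equation}\label{bern}
\mu^s\|P_\mu q(t)\|_2\lsm(\lambda/\mu)^{|s|}c_\lambda+\mu^{s+\frac12}\lambda^{-2-2s}c_\lambda^2,\qquad\lambda\ge\mu.
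\end{equation}
If $\lambda_\mu\le\mu$, that is $M\le\mu^{s+\frac32}$, take $\lambda=\mu$; the right side is $O(c_\mu)$. If $\lambda_\mu>\mu\ge\mu_*$, take $\lambda=\lambda_\mu$; the right side is $O(MA_\mu)$, and $A_\mu$ decreases geometrically. If $\lambda_\mu>\mu$ and $\mu<\mu_*$, use instead Proposition \ref{plow} with $\lambda=\tilde\lambda_\mu>\mu$. For $t\le T$ it gives
\[
\mu^s\|P_\mu q(t)\|_2\lsm c_\mu+M^{-1}B_\mu\,c_{\tilde\lambda_\mu}^2.
\]
Square summing over $\mu$ and using \eqref{minform}, we obtain the upper bound.

\smallskip\noindent\textbf{Case 2:} $s>0$. Since $H^s\subset L^{s+2}$, \eqref{Es} gives $C_s\lsm1+M^{\frac s2}$ for all $T$. We also have the standard consequence of the Kato--Ponce inequality \cite{KP}: for solutions $V$ of \eqref{qeq},
\begin{equation}\label{kp}
\tfrac d{dt}\|V\|_{H^\theta}\lsm_\theta\|V'\|_\infty\|V\|_{H^\theta},\qquad\theta>0.
\end{equation}
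These two facts give the upper bounds in (c).

For $s<\frac32$ put $L(\mu)=\mu^{\frac32-s}$, and for $s=\frac32$ put $L(\mu)=(\log2\mu)^{\frac12}$. If $MT\gtrsim1$, the bound $1+M^{\frac s2}$ is the claimed one. Otherwise define $\mu\ge1$ by $MTL(\mu)=c$, with $c$ small. Let $V$ be the solution whose data is $q_0$ multiplied in frequency by a smooth cutoff, equal to $1$ for $|\xi|\le\mu$ and to $0$ for $|\xi|\ge2\mu$. Initially $\|V\|_{H^s}\le M$ and $\|V\|_{H^6}\lsm M\mu^{6-s}$. As long as these bounds have not doubled, splitting at frequency $\mu$ gives $\|\partial^{k+1}V\|_\infty\lsm\mu^kML(\mu)$ for $0\le k\le3$. By \eqref{kp} they do not double on $[0,T]$, and Proposition \ref{pE} applies. As $p(0)$ has frequencies $|\xi|\ge\mu$, Sobolev embedding gives $\|p(0)\|_{s+2}\lsm M\mu^{\frac s{2s+4}-s}$. Hence
\[
C_s(M,T)\lsm1+(M\mu^{-s-\frac32})^{\frac s2}.
\]
Inserting the value of $\mu$ gives the upper bounds in (a) and (b).

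For the lower bounds, take the solution of Proposition \ref{pex}(b) with $\ell=\frac14$ and $A=cM\mu^{-s-\frac32}$, where now $\mu\ge1$ is free, and rescale it to $\mu^2q(\mu^3t,\mu x)$. The data have $H^s$ norm at most $M$, and we find
\[
C_s(M,T)\gtrsim(M\mu^{-s-\frac32})^{\frac s2}\qquad\text{if }cMT\mu^{\frac32-s}\ge1.
\]
(If $A<4^{C_0}$ this is trivial.) The least admissible $\mu$ gives (a), and $\mu=1$ gives (c). For (b), choose $|\log\ell|=\log4+(cMT)^{-2}$ and $A=cM|\log\ell|^{\frac12}$. Then $\|A\varphi_\ell\|_{H^{3/2}}\le M$ and $1/A\le T$, so $C_s\gtrsim\ell^{C_0}M^{\frac34}$. Again this is trivial if $A<\ell^{-C_0}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hom}]
Scaling replaces $(M,T)$ by $(\lambda^{s+\frac32}M,\lambda^{-3}T)$ and leaves $\dot C_s$ unchanged. It leaves $\Gamma_s$ unchanged if $s\ge-\frac34$, and multiplies it by $\lambda^{-2s-\frac32}$ otherwise. For the upper bound, apply Theorem \ref{main} to the rescaled solution, divide by $\lambda^{s+\frac32}$, and let $\lambda\to\infty$; the norms converge to the homogeneous ones. The examples used above also show that $\dot C_s\gtrsim1+\min\{M^\gamma,\Gamma_s\}$. Rescaling this inequality and letting $\lambda\to\infty$ gives the lower bounds.
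\end{proof}

\section{The scattering problem}\label{s2}

Let $\cP$ be the class of real measurable $q$ with $|q(x)|\lsm_k\langle x\rangle^{-k}$ for every $k$. It is stable under sharp cutoffs. For $q\in\cP$ let $H=-\partial^2+q$, let $-y_j^2$ ($y_j>0$) be its finitely many eigenvalues, and put $N(y)=\#\{j:y_j>y\}$. Let $R(k)$ be the reflection coefficient. For $\re\kappa\ge0$ and $\zeta=\kappa^2$, let $\psi_\pm$ be the solutions of $H\psi=-\zeta\psi$ with $\psi_\pm\sim e^{\mp\kappa x}$ as $x\to\pm\infty$. The reciprocal of the transmission coefficient and the diagonal Green's function are
\[
a=\frac{\psi_+\psi_-'-\psi_+'\psi_-}{2\kappa},\qquad G=\frac{\psi_+\psi_-}{2\kappa a}=\frac{\delta\log a}{\delta q}.
\]
Define a positive measure $\sigma$ on $\R$ by
\[
\int F\,d\sigma=\frac2\pi\int_0^\infty F(k^2)k^2\log\frac1{1-|R(k)|^2}\,dk+4\int_0^\infty F(-y^2)y^2N(y)\,dy.
\]
The Poisson--Jensen formula for $a$ and the first two trace formulas \cite{DT,ZF} say that
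\begin{equation}\label{trace}
\alpha(\zeta):=\int q\,dx-2\kappa\log a=\int\frac{d\sigma(z)}{z+\zeta},\qquad\sigma(\R)=\frac14\|q\|_2^2,
\end{equation}
where $\im\zeta>0$ and $\log a\to0$ as $\zeta\to i\infty$. The KdV flow preserves $a$ and $\sigma$. We write $q^\lambda(x)=\lambda^{-2}q(x/\lambda)$. Then
\begin{equation}\label{scale}
\int F\,d\sigma_{q^\lambda}=\lambda^{-3}\int F(z/\lambda^2)\,d\sigma_q(z),\qquad K_1(q^\lambda)=\lambda^{-1}K_\lambda(q).
\end{equation}

Unless stated otherwise, $\zeta\in i\R_+$ and $|\zeta|\approx1$, so $\arg\kappa=\frac\pi4$. Since
\begin{equation}\label{J}
J:=\im(\overline{\psi_-}\psi_-')=|\zeta|\int_{-\infty}^x|\psi_-|^2>0,
\end{equation}
the function $w_-=\psi_-'/\psi_-$ is defined everywhere and $\im w_->0$. By reflection, this and the statements below have counterparts for $w_+=-\psi_+'/\psi_+$. Write $w=w_-$ and $v=w-\kappa$. Then $v$ decays rapidly, and
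\begin{equation}\label{ric}
q=v'+2\kappa v+v^2,\qquad\log a=\int v\,dx.
\end{equation}

By a \emph{splitting} of $q\in\cP$ we mean a decomposition $q=f_0+f_1+g'$ with real $f_0,g\in C_c^\infty$. We set
\[
f=f_0+f_1,\qquad m=f_0^2+|f_1|+g^2.
\]
The infimum of $\int m$ over splittings is $K_1(q)$. Indeed, given any decomposition, mollify $f_0$ and $g$, replace them by $\chi f_0-\chi'g$ and $\chi g$ for a wide cutoff $\chi$, and put the error in $f_1$. The \emph{trivial splitting} is $f_1=q$.

The following variable is bounded however large $q$ is.

\begin{lemma}\label{lr}
For a splitting of $q$, let
\[
r=\frac{w-g-\kappa}{w-g+\kappa},\qquad e=fr+g^2(1-r)+2\kappa gr.
\]
Then $|r|\le4$, $\alpha=\int e$, and $\|r\|_2^2+\|e\|_1\lsm\int m$.
\end{lemma}

\begin{proof}
As $\im w>0$, we have $|1-r|\le2|\kappa|/\im\kappa=2\sqrt2$. A direct calculation from \eqref{ric} gives
\begin{align}
r'+2\kappa r&=\frac{f-g^2}{2\kappa}(1-r)^2-g(1-r^2),\label{req}\\
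f-e&=2\kappa\big[v+(\log(w-g+\kappa))'\big].\label{eeq}
\end{align}
Integrating \eqref{eeq} gives $\alpha=\int e$. Multiplying \eqref{req} by $\bar r$ and integrating the real part gives
\[
\int|r|^2\lsm\int|r|(|f_0|+|g|)+|f_1|+g^2.
\]
This bounds $\|r\|_2$, and then $\|e\|_1$.
\end{proof}

\begin{lemma}\label{lloc}
If $0<\ell\le1$ and $\ell\int_{x-\ell}^xm\le A$, then at the point $x$
\[
1+\ell^2|w-g|^2\le C_A\,\ell^{-1}\im w.
\]
\end{lemma}

\begin{proof}
Let $\psi=\psi_-$, $Y=\psi'-g\psi$ and $I=[x-\ell,x]$. By \eqref{J} it suffices to prove
\[
|\psi(x)|^2+\ell^2|Y(x)|^2\le C_A\ell^{-1}\int_I|\psi|^2.
\]
If $g_1$ is the primitive of $g$ vanishing at $x$, then
\[
(e^{g_1}Y)'=e^{g_1}(f+\zeta-g^2)\psi,\qquad(e^{-g_1}\psi)'=e^{-2g_1}\,e^{g_1}Y.
\]
After rescaling $I$ to unit length, $\|f+\zeta-g^2\|_{L^1(I)}$ and $\|g\|_{L^2(I)}$ are $O_A(1)$. The first equation shows that the oscillation of $e^{g_1}Y$ on $I$ is $O_A(\|\psi\|_{L^\infty(I)})$. Integrating the second then gives $\|Y\|_{L^\infty(I)}\lsm_A\|\psi\|_{L^\infty(I)}$. Hence $\|\psi'\|_{L^2(I)}\lsm_A\|\psi\|_{L^\infty(I)}$. The inequality $\|\psi\|_\infty^2\le\|\psi\|_2^2+2\|\psi\|_2\|\psi'\|_2$ on $I$ now yields $\|\psi\|_{L^\infty(I)}\lsm_A\|\psi\|_{L^2(I)}$.
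\end{proof}

Let $\cM q(x)=\sup_{0<\ell\le1}\ell^{-1}\int_{x-\ell}^{x+\ell}|q|$ be the local maximal function. Lemma \ref{lloc} for the trivial splitting, with $\ell=(1+\cM q(x))^{-\frac12}$, gives
\begin{equation}\label{max}
\frac1{\im w_\pm}\lsm(1+\cM q)^{\frac12},\qquad\frac{|w_\pm+\kappa|^2}{\im w_\pm}\lsm(1+\cM q)^{\frac32}.
\end{equation}

\section{Energy bound at low regularity}\label{s3}

In this section and the next, $\kappa=1+i$ and $\zeta=2i$. Write $v=v_1+iv_2$ and $\im w=e^h$. The imaginary and real parts of \eqref{ric} give
\begin{equation}\label{hform}
v_2=e^h-1,\qquad v_1=e^{-h}-1-\tfrac12h',\qquad q=v_1'+v_1^2-v_2^2-4\sinh h-h'.
\end{equation}
Since $\alpha=\int(q-2\kappa v)$, it follows that
\begin{equation}\label{kotani}
\im\alpha=-4\int(\cosh h-1),\qquad\re\alpha=\int(q+4\sinh h).
\end{equation}
The first identity is of the kind used by Kotani \cite{Kot} for ergodic potentials.

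Because $\sigma$ is conserved, Proposition \ref{pK} follows from the next statement. The idea of recovering a decomposition of a potential from an eigenvalue sum is that of Damanik and Remling \cite{DR}.

\begin{prop}\label{Ksigma}
For $q\in\cP$ and $\lambda>0$, we have $\displaystyle K_\lambda(q)\approx\int\frac{d\sigma(z)}{\lambda^2+|z|}$.
\end{prop}

\begin{proof}
By \eqref{scale} we may take $\lambda=1$. Call the two sides $K$ and $\cE$. We may assume $q\neq0$, and we fix a splitting with $\int m\le2K$.

\smallskip\noindent\textbf{Step 1:} $\cE\lsm K$. Since $\alpha=\int\frac{z-2i}{z^2+4}\,d\sigma$,
\[
\cE\lsm|\alpha|+\int_{z<-4}\frac{d\sigma}{|z|}=|\alpha|+4\sum_j(y_j-2)_+ .
\]
Lemma \ref{lr} gives $|\alpha|\lsm K$. Integrating the term $g'$ by parts, we have $H+1\ge\frac12(-\partial^2-4m)$ as forms. The endpoint Lieb--Thirring inequality \cite{Weidl,HLT} states that the negative eigenvalues $z_j$ of $-\partial^2-W$, $W\ge0$, satisfy $\sum|z_j|^{\frac12}\le\frac12\int W$. Therefore $\sum(y_j-2)_+\le\sum(y_j^2-1)_+^{\frac12}\lsm K$.

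\smallskip\noindent\textbf{Step 2:} A nonnegative operator close to $H$. Let $A$ be large and $S_0=\{x:\int_{x-1}^xm\ge A\}$. By Lemma \ref{lloc}, $|h|\le C_A$ outside $S_0$. For $n\ge1$ let $S_n$ be the zero set of $\psi_-$ at the real parameter $\kappa=2^n$. By Sturm's theorem, $S_n$ has $N(2^n)$ points, and $\langle\phi,H\phi\rangle\ge-4^n\|\phi\|_2^2$ for $\phi\in H^1$ vanishing on $S_n$. Put
\[
U_n=\{\dist(x,S_n)<2^{-n}\},\quad\theta_n=\tfrac\pi2\min\{1,2^n\dist(x,S_n)\},\quad\chi_n=\sin\theta_n\prod_{j<n}\cos\theta_j.
\]
Since $S_n$ is empty for large $n$, we have $\sum\chi_n^2=1$ and $\sum(\chi_n')^2\le\sum(\theta_n')^2$. Moreover $\chi_n$ vanishes on $S_n$, and for $n\ge1$ it vanishes outside $U_{n-1}$. Hence
\[
\sum_{n\ge0}(\chi_n')^2+\sum_{n\ge1}4^n\chi_n^2\le W:=C\sum_{n\ge0}4^n1_{U_n},\qquad\int W\lsm\frac KA+\cE.
\]
Here we used Chebyshev's inequality for $|U_0|$, and $\sum_{n\ge1}2^nN(2^n)\le2\int_1^\infty N\lsm\cE$.

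Now apply the localization formula
\[
\langle\phi,H\phi\rangle=\sum_n\langle\chi_n\phi,H\chi_n\phi\rangle-\sum_n\|\chi_n'\phi\|_2^2.
\]
For $n=0$ use \eqref{hform} and $-\partial^2+v_1'+v_1^2\ge0$. We find that $-\partial^2+p\ge0$, where
\begin{gather*}
p=q+\chi_0^2(v_2^2+4\sinh h+h')+W=q+4\sinh h+(\chi_0^2h)'+p_1,\\
p_1=\chi_0^2v_2^2-4(1-\chi_0^2)\sinh h-2\chi_0\chi_0'h+W.
\end{gather*}
Note that $v_2^2=2e^h(\cosh h-1)$, and that the two middle terms of $p_1$ are $O(1_{U_0}\cosh h)$. By \eqref{kotani} and $|\alpha|\lsm\cE$,
\[
\|p_1\|_1+\Big|\int p\,\Big|\le C_A\cE+CK/A.
\]

\smallskip\noindent\textbf{Step 3:} $K\lsm\cE$. A nonnegative Schr\"odinger operator has a positive zero energy solution, so $p=\tilde g'+\tilde g^2$ with $\tilde g$ its logarithmic derivative; see \cite{KPST}. For a cutoff $\chi$ we have $\int\chi^2p\ge\frac12\int\chi^2\tilde g^2-2\int(\chi')^2$. Hence $\|\tilde g\|_2^2\le2\int p$. In the decomposition
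\[
q=-4\sinh h+(\tilde g^2-p_1)+(\tilde g-\chi_0^2h)',
\]
place $\sinh h$ in $L^2$ where $|h|\le1$ and in $L^1$ elsewhere. With \eqref{kotani} this gives $K\le C_A\cE+CK/A$. It remains to fix $A$ large.
\end{proof}

\section{Local energy decay and low frequencies}\label{s4}

As in Kato \cite{Kato} and in \cite{KV}, we integrate a local conservation law against a monotone weight. The density we use is
\[
b=e^{-h}-1,
\]
which is defined and controlled for arbitrarily large $q$.

\begin{lemma}\label{lb}
For Schwartz $q$ we have $|b|^3\lsm b^2+|b|\cM q$. Moreover $q-4b=e_1+e_2'+e_3'$, with
\[
\|b\|_2^2+\|e_1\|_1+\|e_2\|_1+\|e_3\|_2^2\lsm K_1(q).
\]
\end{lemma}

\begin{proof}
The first claim holds because $b^2\lsm1+\cM q$ by \eqref{max}. Fix a splitting with $\int m\le2K_1(q)$. Let $\Omega_n=\{x:\int_{x-2^{-n}}^xm>2^n\}$, and let $\Lambda(x)=2^n$ for the least $n\ge0$ with $x\notin\Omega_n$. We claim that
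\begin{equation}\label{tree}
\int_{\Lambda>1}\Lambda^2\le4\sum_{n\ge0}4^n|\Omega_n|\lsm\int m.
\end{equation}
Call a dyadic interval $I$ heavy if $|I|\le1$ and $\int_Im>\frac1{2|I|}$. There are finitely many. Each point of $\Omega_n$ lies within $2^{-n}$ of a heavy interval of length $2^{-n}$, so the sum in \eqref{tree} is $O(\sum_{I\text{ heavy}}|I|^{-1})$. Every heavy interval contains a minimal one $I_0$, the minimal ones are disjoint, and $\sum_{I\supset I_0}|I|^{-1}\le2|I_0|^{-1}\le4\int_{I_0}m$. This proves \eqref{tree}.

Put
\[
D=\log\frac{|w-g+\kappa|^2}{8\im w}=-h-2\log|1-r|.
\]
Divide \eqref{eeq} by $\kappa$, take real parts and use \eqref{hform}. The result is
\[
q-4b=2\re(e/\kappa)+(g+2D)'.
\]
We have $D\ge-\log2$, since $|w-g+\kappa|\ge1+\im w$. So Lemma \ref{lloc} with $\ell=1/\Lambda$ gives $|b|+|D|\lsm\Lambda$. Where $\Lambda=1$ it also shows that $|h|\lsm1$ and $|1-r|\gtrsim1$, and there $|b|+|D|\lsm|h|+|r|$. Take $e_2=2D1_{\Lambda>1}$ and $e_3=g+2D1_{\Lambda=1}$. The estimates follow from \eqref{tree}, Lemma \ref{lr} and $\|h\|_2^2\lsm|\alpha|$.
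\end{proof}

\begin{lemma}\label{lcons}
Along the flow, $b_t=(F_1+F_2)'$, where
\[
F_1=2b''+12b'+6(b^2)'+24b^2-6(q-4b),\qquad F_2=8b^3-6qb.
\]
\end{lemma}

\begin{proof}
The Jost solution $\psi=\psi_-$ evolves by $\psi_t=(2q-4\zeta)\psi'+(4\kappa^3-q')\psi$. The function $J$ in \eqref{J} has $J'=2|\psi|^2$ and $J'''=4|\psi'|^2+4q|\psi|^2$. Therefore
\[
J_t=8|\psi'|^2-4q|\psi|^2-16J=2J'''-6qJ'-16J.
\]
So $U=J'/J$ satisfies $U_t=(2U''+6UU'+2U^3-6qU)'$. Finally, $U=2(1+b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plow}]
By scaling take $\lambda=1$, so that $\mu\le1$. Put
\[
T=\mu^{-1},\qquad K=K_1(q_0),\qquad B=K+(\mu K)^{\frac12},\qquad\rho(x)=\mu\sech(\mu x).
\]
Since $\hat\rho\gtrsim1$ for $|\xi|\le2\mu$, it suffices to show that $\|\rho*(q(t)-q_0)\|_2\lsm\mu^{\frac12}B$. By Proposition \ref{pK}, Lemma \ref{lb} and Young's inequality, at every time
\begin{equation}\label{young}
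\begin{gathered}
\|\rho*(q-4b)\|_2\lsm\mu^{\frac12}B,\qquad\|\rho'*F_1\|_2\lsm\mu^{\frac32}B,\\
\|\Phi*(q-4b)\|_\infty\lsm B,\qquad\|\rho*F_1\|_\infty+\|\rho''*q\|_\infty\lsm\mu B,
\end{gathered}
\end{equation}
where $\Phi(x)=\int_{-\infty}^x\rho$. Define
\[
X(x)=\int_0^T\rho*q^2\,dt,\qquad Y(x)=\int_0^T\rho*b^2\,dt.
\]
Then $\|Y\|_\infty\lsm K$ and $\|Y\|_1\lsm K/\mu$. The weight $\rho$ varies by a bounded factor on unit intervals, so the maximal theorem gives $\rho*(\cM q)^2\lsm\rho*q^2$. By Lemma \ref{lb} and Cauchy--Schwarz,
\begin{equation}\label{F2}
\int_0^T\rho*|F_2|\,dt\lsm Y+(XY)^{\frac12}.
\end{equation}

Convolve the identity $(q-4b)_t=(3q^2-q''-4F_1-4F_2)'$ with $\Phi$ and integrate over $[0,T]$. By \eqref{young} and \eqref{F2} we get $X\lsm B+(XK)^{\frac12}$. This is the local energy bound
\[
\|X\|_\infty\lsm B.
\]
The right side of \eqref{F2} is therefore $O((BY)^{\frac12})$, and its $L^2$ norm is $O(\mu^{-\frac12}B)$. Since $|\rho'|\le\mu\rho$, Lemma \ref{lcons} now gives, for $t\le T$,
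\[
\|\rho*(b(t)-b(0))\|_2\lsm T\mu^{\frac32}B+\mu\cdot\mu^{-\frac12}B\lsm\mu^{\frac12}B.
\]
The first estimate in \eqref{young} lets us replace $4b$ by $q$.
\end{proof}

\section{Energy bound at positive regularity}\label{s5}

Let $n$ be the least even integer greater than $s>0$. Following \cite{KVZ,KT}, we combine several values of $\alpha$ and then integrate over scales. By partial fractions there are real $c_j$ such that
\begin{equation}\label{omega}
\omega(z):=\prod_{j=1}^{n/2}\frac{z^2}{z^2+j^2}=1+\sum_{j=1}^{n/2}c_j\im\frac1{z+ij},\qquad z\in\R.
\end{equation}
For $q\in\cP$ define
\begin{gather*}
\beta(q)=\int\omega\,d\sigma=\frac14\|q\|_2^2+\sum_jc_j\im\alpha(ij),\\
\cQ(q)=\frac14\int\omega(\xi^2/4)|\hat q|^2\,d\xi,\qquad\cW(q)=\int\min\{q^2,|q|^{n+2}\}\,dx.
\end{gather*}
In this section we use the trivial splitting, so $r_\pm=(w_\pm-\kappa)/(w_\pm+\kappa)$. By \eqref{req},
\begin{equation}\label{rint}
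r_\pm(x)=\frac1{2\kappa}\int_0^\infty e^{-2\kappa y}\big[q(1-r_\pm)^2\big](x\pm y)\,dy.
\end{equation}
We also record that $G=(w_++w_-)^{-1}$ and
\begin{equation}\label{rr}
1-r_+r_-=\frac{2\kappa(w_++w_-)}{(w_++\kappa)(w_-+\kappa)}.
\end{equation}

\subsection{Multilinear estimates}
Consider the two densities
\[
d^{(1)}=\tfrac12q(r_++r_-),\qquad d^{(2)}=\frac{4\zeta r_+r_-}{1-r_+r_-},
\]
and for $\iota=1,2$ put $\fb^{(\iota)}=\frac14q^2+\sum_jc_j\im d^{(\iota)}|_{\zeta=ij}$. Lemma \ref{lr} shows that $\int\fb^{(1)}=\beta$. The density $\fb^{(2)}$ will appear in the time derivative of $\beta$ over a background.

\begin{lemma}\label{lmulti}
For $q\in\cP$ we have $\beta+\cW\approx\cQ+\cW$. If $0\le\mu\le1$ and $\|\phi^{(k)}\|_\infty\le\mu^k$ for $0\le k\le n$, then
\[
\Big|\int\phi\,\fb^{(2)}\Big|\lsm\cQ+\cW+\mu^{2n}\|q\|_2^2.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} Reduction to small amplitude. For a small constant $\delta_0$ let $q^\flat=q1_{|q|\le\delta_0}$ and $q^\sharp=q-q^\flat$. Then $\|q^\sharp\|_1+\|q^\sharp\|_2^2\lsm\cW(q)$. From \eqref{rint} and $|r_\pm|\le4$ we get $|r_\pm^\flat|\lsm\delta_0$ and
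\[
\|r_\pm-r_\pm^\flat\|_1\lsm\|q^\sharp\|_1+\delta_0\|r_\pm-r_\pm^\flat\|_1,
\]
where the last term is absorbed. By \eqref{rr} and \eqref{max},
\[
|1-r_+r_-|^{-1}\lsm(1+\cM q)^{\frac32}\lsm1+(\cM q^\sharp)^2.
\]
So replacing $q$ by $q^\flat$ changes $d^{(2)}$ pointwise by $O(\sum_\pm|r_\pm-r_\pm^\flat|+(\cM q^\sharp)^2)$. It thus changes both $\fb^{(1)}$ and $\fb^{(2)}$ by $O(\cW)$ in $L^1$, and it changes $\cQ^{\frac12}$ by $O(\cW^{\frac12})$. We may therefore assume that $\|q\|_\infty\le\delta_0$, in which case $\cW=\|q\|_{n+2}^{n+2}$.

\smallskip\noindent\textbf{Step 2:} Vanishing moments. Iterating \eqref{rint} expands either density as
\[
\fb=\sum_{l\ge2}\fb_l,\qquad\fb_l(x)=\int_{\R^l}q(x-y_1)\cdots q(x-y_l)\,d\nu_l(y).
\]
The measures $\nu_l$ decay exponentially and have total variation at most $C^l$. We may take them even, by the symmetry between $r_+$ and $r_-$. The terms with $l\ge n+2$ have total $L^1$ norm $O(\cW)$.

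Let $2\le l\le n+1$ and $k=n+2-l$. We claim that the moments of $\nu_l$ of order less than $2k$ vanish. This is clear for odd orders. By \eqref{rint}, a moment of order $2i$ of the $l$-linear part of $d^{(\iota)}$ is a real constant times $\zeta^{1-l-i}$. For $l=2$, $i=0$ the constant is $\frac14$. Since $\omega(z)=O(z^n)$, \eqref{omega} shows that $\sum_jc_j\im\zeta^{-\theta}$, with $\zeta$ running over our $n/2$ parameters, equals $-1$ for $\theta=1$ and $0$ for $\theta=2,\dots,n$. As $i\le k-1$ means $l-1+i\le n$, the claim follows.

\smallskip\noindent\textbf{Step 3:} Estimate of $\int\phi\,\fb_l$. Write $q=q_{\rm lo}+q_{\rm hi}$ by a smooth cutoff at frequency $1$. For $0\le a\le n$ put
\[
\frac1{p_a}=\frac{a+2}{2(n+2)},\qquad B_a=\tilde\cQ^{\frac a{2n}}\|q\|_{n+2}^{1-\frac an},\qquad\tilde\cQ=\cQ+\mu^{2n}\|q\|_2^2.
\]
Then
\begin{equation}\label{GN}
\|q_{\rm hi}\|_{p_a}\lsm B_a,\qquad\mu^{a-a'}\|\partial^{a'}q_{\rm lo}\|_{p_a}\lsm B_a\quad(0\le a'\le a).
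\end{equation}
The first bound is H\"older's inequality. The second is the Gagliardo--Nirenberg inequality for $a=a'$, Plancherel's theorem for $a=n$, and H\"older's inequality in between. If $a_1+\dots+a_l=2k$, then $\sum1/p_{a_i}=1$ and $\prod B_{a_i}=\tilde\cQ^{\frac kn}\cW^{1-\frac kn}$. We expand the product in $\fb_l$ and assign such exponents to the factors of each term.

If at least two factors are $q_{\rm hi}$, give $a=k$ to two of them and $a=0$ to the rest.

If exactly one is, say the first, give it $a=k$ and replace $x$ by $x+y_1$. Taylor expand $\phi(x+y_1)\prod_{i>1}q_{\rm lo}(x+y_1-y_i)$ in $y$. By Step 2 only the remainder of order $k$ contributes. Each derivative on $\phi$ gives a factor $\mu$, which we attach to one $q_{\rm lo}$ as in \eqref{GN}.

If none is, Taylor expand the product in $y$. Only the remainder of order $2k$ contributes. If a factor carries more than $k$ derivatives, integrate by parts in $x$ until it carries $k$, and treat derivatives on $\phi$ as before.

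In all cases $|\int\phi\,\fb_l|\lsm\tilde\cQ^{\frac kn}\cW^{1-\frac kn}$, which proves the second claim. For the first, take $\phi=1$ and $\mu=0$. The quadratic part of $\alpha$ is $\int|\hat q|^2(\xi^2+4\zeta)^{-1}d\xi$, so $\int\fb^{(1)}_2=\cQ$. For $l\ge3$ we have $k<n$. Hence $|\beta-\cQ|\le\frac12\cQ+C\cW$.
\end{proof}

\subsection{The set where $q$ is large}
To remove $\cW$ from Lemma \ref{lmulti}, we show that each place where $q$ is large contributes to $\beta$. This is related to the necessity part of higher order Szeg\H{o} theorems; see \cite{Piao} for orthogonal polynomials.

Fix a real $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$ and vanishing moments of orders $1,\dots,n$. For $L\ge4$ let $\eta_L=L\eta(L\,\cdot)$. We call $x$ a \emph{marked point} of $q$ if
\[
|\eta_L*q(x)|\ge\tfrac12\qquad\text{and}\qquad\int_{x-1}^{x+1}|q|\le L.
\]

\begin{lemma}\label{lthree}
Let $q\in\cP$.
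\begin{enumerate}[(i)]
\item If $q$ has a marked point, then $\beta(q)\ge c_L>0$.
\item If $q$ is supported in an interval of length at most $B\|q\|_2^2$, then $\beta(q)\gtrsim_B\|q\|_2^2$.
\item If $\delta$ is small and $|r_-(x_0)|\le\delta$ for $\zeta=i,\dots,in/2$, then
\[
|\beta(q)-\beta(q1_{x<x_0})-\beta(q1_{x>x_0})|\lsm\delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y_1$ be the largest of the $y_j$, or $0$ if there are none. By the definition of $\sigma$, and since $|R|\le1$, both $y_1$ and $\|R\|_2$ tend to zero with $\beta(q)$, uniformly in $q$.

For fixed $x$, $G$ is a Herglotz function of $z=-\kappa^2$. Its boundary argument is $0$ for $z<-y_1^2$. For $z=k^2>0$ we have $G=\frac i{2k}(|\psi_+|^2+R\psi_+^2)$, so $|\arg G-\frac\pi2|\le\frac\pi2|R|$. The exponential Herglotz representation (see \cite{GS}), normalized by $2\kappa G\to1$ as $\kappa\to\infty$, reads
\[
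\log(2\kappa G)=\frac1\pi\int\frac{\arg G(x,z+i0)-\frac\pi21_{z>0}}{z+\kappa^2}\,dz.
\]
Take $\kappa=1$ and $Y=(2G)^{\frac12}$. For small $\beta$, Cauchy--Schwarz gives $\|Y-1\|_\infty\lsm y_1^2+\|R\|_2$. The identity $2GG''-(G')^2-4(q+1)G^2=-1$ can be written as
\[
q=q(1-Y)+(Y-1)''+Y^{-3}-Y.
\]
Convolving with $\eta_L$ at the marked point gives $1\lsm L^2\|Y-1\|_\infty$. So $\beta$ cannot be too small.

(ii) By Proposition \ref{Ksigma}, $\sigma([-\eps,\eps])\lsm\eps\|q\|_1\le\eps B^{\frac12}\|q\|_2^2$. For $\eps=cB^{-\frac12}$ this is at most half of $\sigma(\R)$. Hence $\beta\ge\frac18\omega(\eps)\|q\|_2^2$.

(iii) Evaluating the three Wronskians at $x_0$ gives
\[
a(q)=a(q1_{x<x_0})\,a(q1_{x>x_0})\,(1-r_+r_-)(x_0).
\]
The four factors in \eqref{rr} lie in the upper half plane. By continuity from $\zeta=i\infty$, the defect in the additivity of $\log a$ is therefore
\[
[\log(2\kappa)-\log(w_-+\kappa)]+[\log(w_++w_-)-\log(w_++\kappa)],
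\]
with principal logarithms. Since $w_--\kappa=O(\delta)$ and $\im w_+>0$, each bracket is $O(\delta)$. The quantities $\int q$ and $\int q^2$ are exactly additive.
\end{proof}

\begin{lemma}\label{llarge}
For $q\in\cP$ and $L\ge4$,
\[
|\{|q|>1\}|\le C_L\,\beta(q)+4\|q-\eta_L*q\|_2^2+4L^{-1}\cW(q).
\]
\end{lemma}

\begin{proof}
By Chebyshev's inequality, the last two terms bound the measure of the unmarked points with $|q|>1$. Choose a maximal family of disjoint open intervals $I_1,\dots,I_\nu$ of length $2$ centered at marked points. The marked points have measure at most $4\nu$. So it suffices to prove $\nu\lsm_L\beta(q)$.

Let $\varrho(x)$ be the maximum of $|r_-(x)|$ over our $n/2$ values of $\zeta$. The set $\{\varrho>\delta\}\cup\bigcup I_i$ is open and bounded. Let $J_1,\dots,J_k$ be its components that contain some $I_i$. At their endpoints $\varrho\le\delta$. Cut $q$ at these endpoints, proceeding from right to left. As $r_-(x)$ depends only on the potential to the left of $x$, Lemma \ref{lthree}(iii) applies at each cut. Discarding the pieces between the $J_i$, for which $\beta\ge0$, we obtain
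\[
\beta(q)\ge\sum_{i=1}^k\big(\beta(q1_{J_i})-C\delta\big)\ge\frac12\sum_{i=1}^k\beta(q1_{J_i}).
\]
In the last step we used Lemma \ref{lthree}(i) and fixed $\delta=\delta(L)$ small.

Suppose $J_i$ contains $\nu_i$ of the intervals $I_1,\dots,I_\nu$. By Cauchy--Schwarz, $\int_{J_i}q^2\gtrsim\nu_i/L$. Multiplying \eqref{req} by $\bar r$ and integrating over $J_i$ gives $\int_{J_i}\varrho^2\lsm\delta^2+\int_{J_i}q^2$. Hence
\[
|J_i|\le2\nu_i+\delta^{-2}\int_{J_i}\varrho^2\lsm_L\int_{J_i}q^2.
\]
By Lemma \ref{lthree}(ii), $\beta(q1_{J_i})\gtrsim_L\nu_i$. Now sum over $i$.
\end{proof}

\subsection{Proof of Proposition \ref{pE}}
Let $q$ be Schwartz. We evaluate the two sides of Lemmas \ref{lmulti} and \ref{llarge} on $q^\lambda$ and integrate against $\lambda^{2s+2}d\lambda$ over $(0,\infty)$. Since $0<s<n$, Fubini's theorem turns
\[
\beta,\qquad\cQ,\qquad\cW,\qquad|\{|q|>1\}|,\qquad\|q-\eta_L*q\|_2^2
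\]
into positive constant multiples of
\[
\cE_s:=\int|z|^sd\sigma,\qquad\|q\|_{\dot H^s}^2,\qquad\|q\|_{s+2}^{s+2},\qquad\|q\|_{s+2}^{s+2},\qquad L^{-2s}\|q\|_{\dot H^s}^2.
\]
Thus $\cE_s+\|q\|_{s+2}^{s+2}\approx E_s$ and $\|q\|_{s+2}^{s+2}\lsm C_L\cE_s+(L^{-2s}+L^{-1})E_s$. Fixing $L$ large, we conclude that
\begin{equation}\label{equiv}
\int_0^\infty\beta(q^\lambda)\,\lambda^{2s+2}\,d\lambda\approx E_s(q).
\end{equation}

The difference $p=q-V$ solves $p_t=-p'''+6pp'+6(Vp)'$. From here on all spectral quantities refer to the potential $p$. By \eqref{rr},
\[
d^{(2)}=2\kappa(w_+-\kappa)(w_--\kappa)G=2\kappa(w_+w_-+\zeta)G-2\zeta.
\]
The identity $(\psi_+'\psi_-')'=(p+\zeta)(\psi_+\psi_-)'$ says that $(w_+w_-G)'=-(p+\zeta)G'$. Hence $(d^{(2)})'=-2\kappa pG'$. The KdV part of $p_t$ does not change $\alpha$, so
\[
\frac{d\alpha}{dt}=6\int(1-2\kappa G)(Vp)'=6\int V'd^{(2)},\qquad\frac d{dt}\|p\|_2^2=6\int V'p^2.
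\]
Thus $\frac d{dt}\beta(p)=6\int V'\fb^{(2)}$. The same formula holds for $p^\lambda$, with the weight $V'(x/\lambda)$. For $\lambda\ge\mu$, Lemma \ref{lmulti} gives
\[
\Big|\frac d{dt}\beta(p^\lambda)\Big|\lsm T^{-1}\big(\cQ(p^\lambda)+\cW(p^\lambda)+(\mu/\lambda)^{2n}\|p^\lambda\|_2^2\big).
\]
Let
\[
F(t)=\mu^{2s}\|p\|_2^2+\int_\mu^\infty\beta(p^\lambda)\,\lambda^{2s+2}\,d\lambda.
\]
By \eqref{equiv} and $\beta(p^\lambda)\le\lambda^{-3}\|p\|_2^2$, we have $F\approx E_s(p)+\mu^{2s}\|p\|_2^2$. Integrating the bounds above in $\lambda$ and $t$ gives $F(t)\le F(0)+CT^{-1}\int_0^tF$. Gronwall's inequality completes the proof.\qed

\section{Finishing the proof: the examples}\label{s6}

\begin{proof}[Proof of Proposition \ref{pex}(a)]
Fix a nonzero real $\chi\in C_c^\infty(-1,1)$. Let $q_0$ be the multiple of $(\chi(\mu x)\sin\lambda x)'$ with $L^2$ norm $D=cM\lambda^{-s}$. Then
\[
\|q_0\|_{\dot H^{-1}}\lsm\lambda^{-1}D,\qquad\|q_0'\|_2\lsm\lambda D,\qquad\|q_0\|_\infty\lsm\mu^{\frac12}D\le\lambda^2.
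\]
For small $c$, interpolation gives $\|q_0\|_{\dot H^s}\le M$. By \eqref{Es} with $s=1$, we have $\int(q')^2+|q|^3\lsm\lambda^2D^2$ for all $t\geq0$.

Let $\phi(x)=\phi_0(\mu x)$, where $\phi_0\in C_c^\infty$ and $\phi_0(x)=x$ on $[-1,1]$. Initially $\int\phi'q^2=\mu D^2$. The identity $(q^2)_t=(3(q')^2+4q^3-(q^2)'')'$ shows that the time derivative of this quantity is $O(\mu^2\lambda^2D^2)$. So $\int\phi'q^2\ge\frac12\mu D^2$ up to the time $t_0=c'\mu^{-1}\lambda^{-2}$, with $c'\le1$ small. Integrate
\[
\frac d{dt}\int\phi q=\int\phi'''q-3\int\phi'q^2
\]
over $[0,t_0]$. Since $t_0\mu^3\le1$, we get
\[
\lambda^{-2}D^2\lsm\big(\|\phi\|_{H^{-s}}+t_0\|\phi'''\|_{H^{-s}}\big)\sup_{0\le t\le t_0}\|q(t)\|_{H^s}\lsm\mu^{-s-\frac12}\sup_{0\le t\le t_0}\|q(t)\|_{H^s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pex}(b)]
We choose data for which the Burgers equation forms a jump. Without fast oscillations, the conservation laws would then make a nonnegative quantity negative. Implicit constants below are independent of $\ell$, $A$ and the small constant $c$.

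\smallskip\noindent\textbf{Step 1:} The profile. Let
\[
\theta(x)=\min\Big\{1,\frac{\log_+(1/|x|)}{|\log\ell|}\Big\},\qquad\varphi_0(x)=\chi(x)\int_0^x\theta.
\]
Here $\chi\in C_c^\infty(-2,2)$ is even, nonincreasing for $x>0$, and equal to $1$ on $[-1,1]$. The function $\theta$ is the trace of Moser's function on $\R^2$, whose $H^1$ norm is $O(|\log\ell|^{-\frac12})$. So $\|\varphi_0\|_{H^{3/2}}\lsm|\log\ell|^{-\frac12}$. Also $-C\le\varphi_0'\le1$. The function $X(y)=y-\varphi_0(y)$ is odd, nondecreasing, and zero on $[-\ell,\ell]$. On $[\ell,1]$ we have $X''\ge\ell$, and hence $X(y)\ge\frac\ell2(y-\ell)^2$.

Put $\delta=c\ell^{40}$, and let $\varphi=\varphi_\ell$ be the mollification of $\varphi_0$ at scale $\delta^2$ by a nonnegative kernel. With $\eps=(6A)^{-\frac12}$, the function $u(t,x)=A^{-1}q(t/(6A),x)$ solves
\[
u_t=uu'-\eps^2u''',\qquad u(0)=\varphi.
\]
It suffices to rule out, for a large $C_1=C_1(s)$, that
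\begin{equation}\label{contra}
\eps\le\delta^{C_1}\qquad\text{and}\qquad\sup_{0\le t\le2}\eps^s\|u(t)\|_{\dot H^s}\le\delta^{C_1}.
\end{equation}
Assume \eqref{contra}.

\smallskip\noindent\textbf{Step 2:} Approximate conservation laws. As $\eps\le\delta^2$, \eqref{Es} gives
\[
\eps^{2k}\|u\|_{\dot H^k}^2+\|u\|_{k+2}^{k+2}\lsm_k1\qquad\text{for all }k\ge0.
\]
By the Gagliardo--Nirenberg inequality, each $(\eps\partial)^ju$ is bounded in each $L^p$, $2\le p<\infty$. Interpolating with \eqref{contra} gives $\|(\eps\partial)^ju\|_2\lsm\delta^3$ for $1\le j\le8$.

We use the first four polynomial conservation laws of KdV \cite{MGK}. In our variables they read
\[
\partial_t(u^k+\cdots)=\partial_x\big(\tfrac k{k+1}u^{k+1}+\cdots\big),\qquad1\le k\le4.
\]
The dots are fixed polynomials in $(\eps\partial)^ju$, $0\le j\le8$, with a derivative in every monomial. They are therefore $O(\delta^3)$ in $L^1(-1,1)$. Let $F$ be a polynomial of degree at most $4$ with bounded coefficients, and let $\Psi(z)=\int_0^zyF'(y)\,dy$. Let $\phi(x)=\phi_0(x/\delta)$ with $\phi_0\in C_c^\infty(-1,1)$ fixed. Then for $0\le t_1\le t\le2$,
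\begin{equation}\label{approx}
\int\phi F(u(t))=\int\phi F(u(t_1))-\int_{t_1}^t\!\!\int\phi'\,\Psi(u)+O(\delta^2).
\end{equation}

\smallskip\noindent\textbf{Step 3:} The jump. Let $t_1=1-\delta^2$. On $[0,t_1]$, the solution of $U_t=UU'$, $U(0)=\varphi$, is given by $U(t,y-t\varphi(y))=\varphi(y)$. It satisfies $U'\le(1-t)^{-1}$ and $\|U'''\|_2\le\delta^{-C}$. From
\[
\frac d{dt}\|u-U\|_2^2=\int U'(u-U)^2-2\eps^2\int U'''(u-U)
\]
we get $\|(u-U)(t_1)\|_2\le\eps^2\delta^{-C}\le\delta^2$.

At time $t_1$ the characteristic from $y$ is at $x=X(y)+O(\delta^2)$. If $C\delta^2\le\pm x\le\delta$, then $\ell<\pm y\le\ell+2(\delta/\ell)^{\frac12}$, and so $|U(t_1,x)\mp\ell|\lsm(\delta/\ell)^{\frac12}$. Consequently
\begin{equation}\label{jump}
\int_{-\delta}^\delta\big(u(t_1)-\ell\sgn x\big)^2+\big(u(t_1)^2-\ell^2\big)^2\,dx\lsm\delta^2/\ell.
\end{equation}

\smallskip\noindent\textbf{Step 4:} The contradiction. Let $t_1\le t\le t_2:=t_1+\delta^{\frac32}$. The $L^{64}$ bound on $u$ and H\"older's inequality give
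\begin{equation}\label{holder}
\delta^{-1}\int_{-\delta}^\delta(1+|u|)^8\lsm\delta^{-\frac18}.
\end{equation}
Apply \eqref{approx} with $F(z)=(z\mp\ell)^2$, taking $\phi_0\ge0$ supported in $\pm(0,1)$ and equal to $1$ on $\pm[\frac13,\frac23]$. By \eqref{jump} and \eqref{holder},
\begin{equation}\label{sides}
\delta^{-1}\int_{\delta/3\le|x|\le2\delta/3}\big(u(t)-\ell\sgn x\big)^2\,dx\lsm\delta^{\frac38}.
\end{equation}
Now take $F(z)=(z^2-\ell^2)^2$, and $\phi_0\ge0$ supported in $[-\frac23,\frac23]$ and equal to $1$ on $[-\frac13,\frac13]$. We have $|\Psi(u)-\Psi(\pm\ell)|\lsm|u\mp\ell|(1+|u|)^4$. By \eqref{holder}, \eqref{sides} and Cauchy--Schwarz,
\[
-\int\phi'\,\Psi(u)=\Psi(\ell)-\Psi(-\ell)+O(\delta^{\frac18})=-\tfrac{16}{15}\ell^5+O(\delta^{\frac18}).
\]
Hence \eqref{approx} and \eqref{jump} give
\[
0\le\int\phi F(u(t_2))\le C\delta^2/\ell-\delta^{\frac32}\big(\ell^5-C\delta^{\frac18}\big).
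\]
Since $\delta=c\ell^{40}$, the right side is negative for small $c$. So \eqref{contra} is impossible.
\end{proof}

\end{document}
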